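# A short proof of Zhang's pair-of-pants decomposition of surfaces of general type in $\mathbb{CP}^3$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Y. Zhang proved that a smooth surface of degree $d\ge5$ in $\mathbb{CP}^3$ decomposes into $d(d-4)^2$ pairs-of-pants and subsets of the K3 surface, and that these pairs-of-pants appear in a degeneration of the canonical embedding. We give a short, elementary proof of all six parts of his theorem. It uses neither Mikhalkin's decomposition theorem nor any result of tropical geometry. We cut the surface along the preimages of the walls of one standard triangulation, and a single inequality controls all the pieces.

## 1. Introduction

The pair-of-pants $\mathcal P^k$ is the complement of $k+2$ hyperplanes in general position in $\mathbb{CP}^k$. We write $\ominus$ for the theta graph.

**Theorem** (Zhang [Z, Theorem 1.1]). *Let $M$ be a 4-manifold diffeomorphic to a smooth hypersurface $X\subset\mathbb{CP}^3$ of degree $d\ge5$, with the complex orientation. Let $p_g=\binom{d-1}{3}$ be the geometric genus of $X$.*

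* **(i)** *There is an open set $M^o\subset M$ diffeomorphic to the disjoint union of $d(d-4)^2$ copies of $\mathcal P^2$.*
* **(ii)** *There is a fibration $\lambda:\overline{M^o}\setminus M^o\to B$ onto a graph, with generic fibre $T^2$ and finitely many singular fibres $\ominus\times S^1$.*
* **(iii)** *$M\setminus\overline{M^o}$ is a union of subsets of the K3 surface $Y$, including $(\mathbb C^*)^2$ and $\mathbb C\times\mathbb C^*$. Some open set $M'\subset M\setminus\overline{M^o}$ admits a smooth embedding $\iota:M'\to Y$ with dense image.*
* **(iv)** *Every generic fibre $T^2$ of $\lambda$ is nonzero in $H_2(M,\mathbb R)$. Moreover $\int_{T^2}\varpi=0$ for any symplectic form $\varpi$ representing $c_1(\mathcal O(1))|_X$.*
* **(v)** *If $\omega$ is the complete Kähler–Einstein metric on $\mathcal P^2$ with Ricci curvature $-1$, then*
$$2\chi(M)+3\operatorname{sign}(M)=\frac{d(d-4)^2}{2\pi^2}\operatorname{Vol}_\omega(\mathcal P^2).$$
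* **(vi)** *There is a family $X_t\subset\mathbb{CP}^3$ of hypersurfaces of degree $d$, with embeddings $\Psi_t:X_t\to\mathbb{CP}^{p_g-1}$ satisfying $\Psi_t^*\mathcal O(1)=\mathcal O(K_{X_t})$, such that $\Psi_t(X_t)$ converges as an analytic subset, when $t\to\infty$, to a singular variety $X_0$ whose regular locus is diffeomorphic to $M^o$.*

**Previous work.** Mikhalkin [M] decomposed $X$ into $d^3$ pairs-of-pants. Golla and Martelli [GM] studied such decompositions of general 4-manifolds. To my knowledge, the only proof of the Theorem is Zhang's [Z, §§4–5]. It relies on Mikhalkin's tailored pair-of-pants, his reconstruction theorem and the convergence of amoebas. To these it adds a Delaunay triangulation checked by tables, asymptotics of period integrals for (iv), and a case analysis of the equations of $\Psi_t(X_t)$ for (vi).

**What is new.** The contribution of this paper is a proof that needs none of those steps.

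* One inequality (Lemma 1) replaces the tables and the amoebas. With one vector field (Lemma 3), it shows that the part of the surface over each tetrahedron is a pair-of-pants. The pieces are found inside the surface, so there is nothing to glue.
* For (iv), we exhibit a closed surface meeting the torus in one point.
* For (vi), Hurwitz's theorem shows that the limit contains $d(d-4)^2$ planes, and these exhaust its degree.

The proof also shows that the classes in (iv) are primitive, and that in (vi) the homogeneous ideals converge to that of the reduced variety $X_0$.

**Credit.** Several choices follow Zhang: a Viro patchworking polynomial with quadratic exponents, the rule selecting the $d(d-4)^2$ tetrahedra, the comparison with a quartic, the form of $X_0$, and the final comparison of degrees. Cutting off small monomials is the "tropical localization" of Mikhalkin and Abouzaid [A, §4]; see also [Y, Zo] for explicit cut-offs. Cycles dual to the tori appear in [M]. The triangulation is the classical one of Coxeter, Freudenthal and Kuhn [EG, CKW]. No theorem from these papers is used. Apart from textbook facts, we quote only Kobayashi's theorem on the metric $\omega$, which enters (v) exactly as in [Z].

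## 2. The basic inequality

For $x\in\mathbb R^3$ put $s_0=0$, $s_1=x_1$, $s_2=x_1+x_2$, $s_3=x_1+x_2+x_3$, and $\alpha_{ij}=s_i-s_j$. All metric notions in $\mathbb R^3$ refer to the Euclidean norm
$$\|x\|^2=\sum_{0\le i<j\le3}\alpha_{ij}(x)^2 .$$

The *walls* $\alpha_{ij}\in\mathbb Z$ define a $\mathbb Z^3$-periodic triangulation of $\mathbb R^3$. In the coordinates $(s_1,s_2,s_3)$ it is the usual division of each unit cube into six tetrahedra, one for each monotone edge path $v_0v_1v_2v_3$. We call its closed simplices *cells*. The vertices of a tetrahedron form an affine basis of $\mathbb Z^3$.

We have $\|v_i-v_j\|^2=|i-j|(4-|i-j|)$. So each triangle has squared sides $3,3,4$ and is acute, and each tetrahedron has an isometry permuting its vertices cyclically. Hence *every triangle and tetrahedron contains its circumcentre in its relative interior.*

Let $\Delta_d=\{x_0,x_1,x_2,x_3\ge0\}$, where $x_0=d-x_1-x_2-x_3$. It is bounded by walls, so it is a union of $d^3$ tetrahedra. The letters $m,n,p$ always denote lattice points. For $t>1$ and $m\in\Delta_d$ put
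$$Z_m=t^{-\|m\|^2}z_0^{m_0}z_1^{m_1}z_2^{m_2}z_3^{m_3},\qquad X_t=\Big\{\sum_m Z_m=0\Big\}\subset\mathbb{CP}^3 .$$

On the torus $\mathbb T=\{z_0z_1z_2z_3\neq0\}$ set $z_0=1$. Define $\mu:\mathbb T\to\mathbb R^3$ by
$$|z_1^{m_1}z_2^{m_2}z_3^{m_3}|=t^{2\langle\mu(z),m\rangle}\qquad\text{for all }m\in\mathbb Z^3 .$$
Then $(\mu,\arg)$ identifies $\mathbb T$ with $\mathbb R^3\times(S^1)^3$, and
$$|Z_m|=t^{\|\mu\|^2-\|\mu-m\|^2}.\tag{1}$$
Let $\nu_d(z)$ be the point of $\Delta_d$ nearest to $\mu(z)$.

**Lemma 1.** *If $z\in\mathbb T$ and $\nu_d(z)$ lies in a cell $\tau\subset\Delta_d$, then*
$$|Z_n|\le t^{-1}\max_{m\in\tau}|Z_m|\qquad\text{for all } n\in\Delta_d\setminus\tau .\tag{2}$$
*At every point of $\mathbb{CP}^3$, (2) holds for some cell $\tau\subset\Delta_d$.*

*Proof.* Put $x=\nu_d(z)$. We may assume that $x$ is in the relative interior of $\tau$. Let $b_i$ be the lattice vector with $\alpha_{ij}(b_i)=1$ for all $j\ne i$. Then $\|b_i\|^2=3$ and $\langle y,b_i-b_j\rangle=4\alpha_{ij}(y)$, so
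$$\|y-b_i\|^2+\|y+b_j\|^2=2\|y\|^2+6-8\alpha_{ij}(y).$$

The cell $\tau$ is defined by inequalities $\alpha_{ij}\ge c_{ij}$ with $c_{ij}\in\mathbb Z$. So for any lattice point $n\notin\tau$ there are $i,j$ with $\alpha_{ij}(x-n)\ge1$. Taking $y=x-n$, we see that $n+b_i$ or $n-b_j$ has squared distance at most $\|x-n\|^2-1$ from $x$. Hence a lattice point $m$ nearest to $x$ lies in $\tau$, and $\|x-n\|^2\ge\|x-m\|^2+1$ for all $n\notin\tau$.

Since $x$ is the point of $\Delta_d$ nearest to $\mu$, we have $\langle\mu-x,n-x\rangle\le0$ for $n\in\Delta_d$. Since $x$ is in the relative interior of $\tau$, we also have $\langle\mu-x,m-x\rangle=0$. Therefore $\|\mu-n\|^2\ge\|\mu-m\|^2+1$ for $n\in\Delta_d\setminus\tau$, and (1) gives (2).

The last claim follows by continuity, as $\Delta_d$ has finitely many cells. ∎

## 3. Discarding small monomials

Fix a smooth function $\beta:[0,\infty]\to[0,1]$ equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty]$. Let $0<\epsilon<\frac12$. For any nonzero finite tuple $Z=(Z_m)$ of complex numbers put
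$$\phi_m=\prod_n\beta\Big(\frac{|Z_m|}{\epsilon|Z_n|}\Big),\qquad\Phi(Z)=\sum_m\phi_mZ_m,$$
with $\phi_m=0$ if $Z_m=0$. Call $m$ *active* if $|Z_m|\ge\epsilon\max_n|Z_n|$.

The function $\phi_m$ is smooth and invariant under scaling. It is $0$ where $m$ is inactive, and $1$ where $|Z_m|\ge2\epsilon\max_n|Z_n|$. It has three further properties.

* **(a)** Deleting inactive coordinates does not change $\Phi$. Indeed, they contribute factors $1$ to $\phi_m$ for each active $m$.
* **(b)** At a zero of $\Phi$, at least two indices are active. If all indices other than $m,n$ are inactive, then $\Phi=0$ is equivalent to $Z_m+Z_n=0$. Both hold because a largest coordinate has coefficient $1$ and all coefficients lie in $[0,1]$.
* **(c)** Suppose $\max|Z_n|=1$, and differentiate along a vector $\dot Z_n=a_nZ_n$. Then
$$|Z_m\dot\phi_m|\le C\epsilon\max_{n\text{ active}}|a_n|,$$
where $C$ depends only on $\beta$ and the length of the tuple. Indeed, $r\beta'(r)$ is bounded, and $\dot\phi_m=0$ unless $\epsilon\le|Z_m|\le2\epsilon$.

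We apply this to the monomials $Z_m$, always with $t>1/\epsilon$. Then (2) shows that only vertices of $\tau$ can be active.

**Lemma 2.** *Let $\epsilon$ be small, depending only on $d$. For $s\in[0,1]$ and complex numbers $c_m$ of modulus $1$, the function*
$$F=\sum_m c_m\big(s+(1-s)\phi_m\big)Z_m$$
*is a submersion $\mathbb C^4\setminus0\to\mathbb C$.*

*Proof.* Since $F$ is homogeneous of degree $d$, we may assume $\max|Z_m|=|Z_p|=1$. The active indices are vertices of one tetrahedron. The affine function equal to $1$ at $p$ and to $0$ at the other three vertices can be written $a(m)=\sum_{i=0}^3\kappa_im_i$ with $\kappa_i\in\mathbb R$. It is bounded on $\Delta_d$ in terms of $d$.

For $\zeta\in\mathbb C$, the vector $\dot z_i=\zeta\kappa_iz_i$ gives $\dot Z_m=\zeta a(m)Z_m$. By (c),
$$\dot F=\zeta c_pZ_p+O(\epsilon|\zeta|).$$
So the real-linear map $\zeta\mapsto\dot F$ is invertible. ∎

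The zero sets of these functions thus form a smooth family of closed submanifolds of $\mathbb{CP}^3$. The family includes $X_t$, and all smooth hypersurfaces of degree $d$ are isotopic. So every member is ambiently isotopic to $X$. Write $F_d=\Phi\big((Z_m)_{m\in\Delta_d}\big)$. **From now on we take**
$$M=\{F_d=0\},\qquad Y=\{F_4=0\},$$
with the same small $\epsilon$ and the same large $t$. By Lemma 2 in degree $4$, the manifold $Y$ is diffeomorphic to a smooth quartic, that is, to the K3 surface.

Next we treat a single hyperplane. For $k=1,2$ let $V=\mathbb R^{k+2}/\mathbb R(1,\dots,1)$, with a Euclidean norm, and consider the proper map
$$L=(\log|Z_i|)_i:(\mathbb C^*)^{k+2}/\mathbb C^*\to V .$$
In its domain let $Q_\epsilon=\{\Phi=0\}$ and $Q_0=\{\sum Z_i=0\}=\mathcal P^k$.

**Lemma 3.** *There is $r>0$ such that the following holds for all small $\epsilon$. Let $K\subset V$ be a compact convex polytope whose interior contains the closed ball of radius $r$ about $0$. Then $Q_\epsilon\cap L^{-1}(K)$ is a compact topological manifold with boundary. Its interior is $Q_\epsilon\cap L^{-1}(\operatorname{int}K)$ and is diffeomorphic to $\mathcal P^k$.*

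*Proof.* We allow $\epsilon=0$, with all $\phi_i=1$. At a point of $Q_\epsilon$, normalise $\max|Z_i|=|Z_p|=1$ and consider two vectors.

* The vector $\dot Z_p=\zeta Z_p$, with the other coordinates fixed, gives $\dot\Phi=\zeta Z_p+O(\epsilon|\zeta|)$. In particular $Q_\epsilon$ is smooth.
* The vector $\dot Z_i=Z_i\log|Z_i|$ gives $\dot L=L$. It gives $\dot\Phi=O(1)$, by (c) and the boundedness of $u\log u$ on $(0,1]$.

For a suitable bounded $\zeta$, their sum is tangent to $Q_\epsilon$. A partition of unity now gives a vector field on $Q_\epsilon$ with $|\dot L-L|<r-1$, where $r$ is independent of $\epsilon$. This field is complete, and for every unit vector $u\in V$,
$$\langle\dot L,u\rangle>1\quad\text{wherever}\quad\langle L,u\rangle\ge r.\tag{3}$$

Hence $G=Q_\epsilon\cap\{|L|\le r\}$ is a compact smooth manifold with boundary, and the flow identifies $Q_\epsilon$ with $G\cup(\partial G\times[0,\infty))$. So $Q_\epsilon$ is diffeomorphic to $\operatorname{int}G$. For small $\epsilon$, all $\phi_i$ equal $1$ near $\{|L|\le r\}$. Thus $G$ does not depend on $\epsilon$, and $\operatorname{int}G\cong Q_0=\mathcal P^k$.

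Now apply (3) to the outer normals of the facets of $K$. Along each flow line starting on $\partial G$, the point $L$ crosses $\partial K$ exactly once, at a positive time depending continuously on the line. So $Q_\epsilon\cap L^{-1}(K)$ is $G$ with a closed collar attached, and its interior is as stated. Multiply the field by a positive function to make it complete on this interior. The new flow identifies the interior with $G\cup(\partial G\times[0,\infty))\cong\mathcal P^k$. ∎

## 4. The decomposition

For a cell $\tau\subset\Delta_d$ put $M_\tau=M\cap\mu^{-1}(\tau)$.

**Proposition 4.** *Let $t$ be large.*

1. *For an edge $e=[m,n]$, the set $M_e=\{\mu=\frac{m+n}2,\ Z_m+Z_n=0\}$ is a 2-torus.*
2. *For a triangle $\tau$, the set $M_\tau$ is $P\times S^1$, where $P$ is a sphere with three open discs removed. Its boundary consists of the three tori $M_e$ with $e\subset\tau$.*
3. *For a tetrahedron $\sigma$, the set $M_\sigma$ is a compact manifold with boundary. Its interior is $M\cap\mu^{-1}(\operatorname{int}\sigma)$ and is diffeomorphic to $\mathcal P^2$.*

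*Proof.* By Lemma 1, over a cell $\tau$ only the vertices of $\tau$ can be active. Statement 1 follows from (b) and (1), since $m-n$ is primitive.

Let $\dim\tau=k+1\ge2$, and put
$$\pi_\tau=[Z_m]_{m\in\tau}:\mathbb T\to(\mathbb C^*)^{k+2}/\mathbb C^* .$$
By (a), $M_\tau=\mu^{-1}(\tau)\cap\pi_\tau^{-1}(Q_\epsilon)$. On arguments, $\pi_\tau$ is a split surjection $(S^1)^3\to(S^1)^{k+1}$, because the vertices of $\tau$ are part of an affine lattice basis. On moduli, (1) gives
$$L\circ\pi_\tau=(\log t)\,\ell_\tau(\mu),\qquad\ell_\tau(x)=\big(-\|x-m\|^2\big)_{m\in\tau}\in V.\tag{4}$$

The map $\ell_\tau$ is affine, since the terms $\|x\|^2$ cancel in $V$. It takes the affine span of $\tau$ isomorphically onto $V$, and the circumcentre of $\tau$ to $0$. The circumcentre is interior to $\tau$, so the simplices $K=(\log t)\,\ell_\tau(\tau)$ exhaust $V$ as $t\to\infty$. We obtain
$$M_\tau\cong\big(Q_\epsilon\cap L^{-1}(K)\big)\times(S^1)^{2-k},$$
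and Lemma 3 gives statements 2 and 3. ∎

The interior lattice points of $\Delta_d$ are the $p_g$ lattice points of $\Delta^o=(1,1,1)+\Delta_{d-4}$. Call a tetrahedron *good* if at least three of its vertices lie in $\Delta^o$.

There are $(d-4)^3$ good tetrahedra inside $\Delta^o$. The others are attached from outside, one to each of the $4(d-4)^2$ triangles of $\partial\Delta^o$. The total is $d(d-4)^2$.

**Proof of (i).** Put
$$M^o=\bigcup_{\sigma\text{ good}}M\cap\mu^{-1}(\operatorname{int}\sigma)$$
and apply Proposition 4. ∎

**Proof of (ii).** By Proposition 4, $\overline{M^o}$ is the union of the $M_\sigma$ with $\sigma$ good. So $\overline{M^o}\setminus M^o$ is the union of the pieces $M_\tau=P\times S^1$, where $\tau$ runs over the triangles of good tetrahedra. Two such pieces meet only in the torus $M_e$ of a common edge.

Let $B$ be the graph obtained by joining the centre of each such triangle to the midpoints of its three sides. The surface $P$ has a standard map to a tripod. Its fibre over the centre is a spine $\ominus$, its other fibres are circles, and the three boundary circles lie over the three ends. The compositions $P\times S^1\to P\to\text{tripod}$ send each $M_e$ to the midpoint of $e$, so together they define a map $\lambda$ onto $B$. Its fibres are $\ominus\times S^1$ over the centres and $T^2$ elsewhere. ∎

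**Proof of (iv).** Each torus fibre is homologous to some $M_e$, where $e=[m,n]$ is an edge of a good tetrahedron. The class of $\varpi$ is pulled back from $\mathbb{CP}^3$, and $M_e\subset\mathbb C^3$. Hence $\int_{M_e}\varpi=0$.

At least one end of $e$, say $m$, is an interior point of $\Delta_d$. In Lemma 2 take $s=0$, and rotate $c_m$ from $1$ to $-1$, keeping the other coefficients equal to $1$. The tori
$$\{\mu=\tfrac{m+n}2,\ c_mZ_m+Z_n=0\}$$
move continuously inside the resulting family of manifolds. So it suffices to treat the final torus $T$ in the final manifold
$$\widetilde M=\Big\{\phi_mZ_m=\sum_{p\ne m}\phi_pZ_p\Big\}.$$

Let $\Sigma$ be the compact set of points of $\widetilde M$ with all $z_i$ real and nonnegative. On $\Sigma$ we have $Z_m\neq0$, since otherwise the left side would vanish and the right side would be positive. As $m$ is interior, all $z_i$ are then positive. By the proof of Lemma 2 with $\zeta=1$, the set $\Sigma$ is a regular level set of a real function on $\mathbb R_{>0}^3$. So it is a closed orientable surface.

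The surfaces $\Sigma$ and $T$ meet in exactly one point, the positive point of $\mu^{-1}(\frac{m+n}2)$. In logarithmic coordinates their tangent planes there are real and imaginary respectively, so they are transverse in $\widetilde M$. Thus $[T]\cdot[\Sigma]=\pm1$. The class $[T]$ is therefore primitive, and nonzero over $\mathbb R$. ∎

**Proof of (v).** The signature theorem and adjunction give
$$2\chi(M)+3\operatorname{sign}(M)=K_X^2=d(d-4)^2 .$$
Kobayashi's theorem [K] says that if $D$ is a simple normal crossing divisor on a smooth projective surface $S$ and $K_S+D$ is ample, then $S\setminus D$ has a unique complete Kähler–Einstein metric with Ricci curvature $-1$, and its volume is $2\pi^2(K_S+D)^2$. For four general lines in $\mathbb{CP}^2$ this volume is $2\pi^2$. ∎

## 5. The K3 pieces: proof of (iii)

**A cover by $p_g$ open subsets of $Y$.** Let $a$ be one of the $p_g$ lattice points of $\Delta_{d-4}$. Let $g_a$ be the positive diagonal map, fixing $z_0$, with $\mu\circ g_a=\mu-a$. Marking degrees by superscripts and expanding $\|a+m\|^2$, we get
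$$Z^{(d)}_{a+m}(z)=Z^{(d-4)}_a(z)\,Z^{(4)}_m(g_az)\qquad(m\in\Delta_4).$$

Let $O_a\subset\mathbb{CP}^3$ be the open set where all active indices lie in $a+\Delta_4$. On $O_a$ we have $Z_a^{(d-4)}\ne0$, and (a) gives
$$F_d=Z_a^{(d-4)}\cdot(F_4\circ g_a).$$
So $g_a$ maps $M\cap O_a$ diffeomorphically onto the open subset $Y\cap g_a(O_a)$ of $Y$.

On a cell, each of $x_0,\dots,x_3$ varies by at most $1$. Their four minima are therefore nonnegative integers with sum at least $d-4$, so the cell lies in some $a+\Delta_4$. By Lemma 1, the sets $O_a$ cover $\mathbb{CP}^3$. Thus $M\setminus\overline{M^o}$ is the union of the $p_g$ open sets $(M\setminus\overline{M^o})\cap O_a$, each of which embeds in $Y$.

**The pieces $(\mathbb C^*)^2$ and $\mathbb C\times\mathbb C^*$.** Let $e=[m,n]$ be an edge with both ends on $\partial\Delta_d$. By (b), the open subset of $M$ where only $m$ and $n$ are active is
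$$N_e=\{Z_m+Z_n=0,\ \ |Z_p|<\epsilon|Z_m|\text{ for all }p\ne m,n\}.$$
It contains $M_e$ and lies in some $O_a$. It misses $\overline{M^o}$, because at each point of $\overline{M^o}$ two vertices of a good tetrahedron are active, and one of them is interior.

* Take $m=(0,1,0)$ and $n=(1,0,1)$. Then $N_e\subset\mathbb T$. In the coordinates $(\mu,\arg)$ it is the product of an open convex planar set with $T^2$. So $N_e\cong(\mathbb C^*)^2$.
* Take $m=(1,0,0)$ and $n=(0,1,0)$. On $N_e$ we may set $z_0=1$, and $z_2$ is a fixed multiple of $z_1\ne0$. The inequalities confine $z_1$ to an annulus, and $z_3$ to a disc whose radius is a positive continuous function of $|z_1|$. So $N_e\cong\mathbb C^*\times\mathbb C$.

**The dense embedding.** The set $Y\cap\mathbb T$ is dense in $Y$, because near a point with $z_i=0$ the function $F_4$ does not involve $z_i$.

For $y\in Y\cap\mathbb T$, the point $\nu_4(y)$ is not a lattice point, by Lemma 1 and (b). Its four coordinates sum to $4$, so one of them exceeds $1$. Hence $Y\cap\mathbb T$ is covered by the open sets
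$$U_i=\{y\in Y\cap\mathbb T:\ \nu_4(y)_i>1\},\qquad i=0,1,2,3.$$
The sets $U_i'=U_i\setminus\bigcup_{j<i}\overline{U_j}$ are open and disjoint, and their union is dense in $Y$.

Let $a(i)$ be the vertex of $\Delta_{d-4}$ whose $i$-th coordinate is $d-4$. Take $y\in U_i'$ and put $z=g_{a(i)}^{-1}y$. The point of $a(i)+\Delta_4$ nearest to $\mu(z)$ is $a(i)+\nu_4(y)$. Near this point, $a(i)+\Delta_4$ coincides with $\Delta_d$. By convexity,
$$\nu_d(z)=a(i)+\nu_4(y).$$
In other words, $\nu_d(z)$ is obtained by adding $d-4$ to the $i$-th coordinate of $\nu_4(y)$. This has three consequences.

* By Lemma 1, $z\in O_{a(i)}$. Hence $z\in M$.
* We have $\nu_d(z)_i>d-3$. The half-space $x_i\ge d-3$ is bounded by a wall and contains only one lattice point of $\Delta^o$, so every good tetrahedron lies in $x_i\le d-3$. Hence $z\notin\overline{M^o}$.
* The index $i$ is the least one with $\nu_d(z)_i>1$. Hence the four sets $g_{a(i)}^{-1}(U_i')$ are disjoint.

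Let $M'$ be the union of these four open subsets of $M\setminus\overline{M^o}$, and let $\iota=g_{a(i)}$ on the $i$-th one. Then $\iota:M'\to Y$ is a smooth embedding with dense image. ∎

## 6. The canonical limit: proof of (vi)

We return to the complex surfaces $X_t$ and let $t\to\infty$. They are smooth for large $t$ by Lemma 2; shifting $t$ gives a family indexed by $[0,\infty)$, as in [Z]. The map
$$\Psi_t=\big[Z_m/(z_0z_1z_2z_3)\big]_{m\in\Delta^o}$$
is a rescaled Veronese embedding of degree $d-4$. By adjunction it embeds $X_t$ canonically in $\mathbb{CP}^{p_g-1}$, with degree $d(d-4)^2$.

Let $W_m$, for $m\in\Delta^o$, be the coordinates of $\mathbb{CP}^{p_g-1}$, and put $h=\sum W_m$. For a cell $\tau\subset\Delta^o$ let $\mathbb P_\tau=\{W_m=0\text{ for all }m\notin\tau\}$. To each good tetrahedron $\sigma$ attach the plane
$$H_\sigma=\begin{cases}\mathbb P_\sigma\cap\{h=0\}&\text{if }\sigma\subset\Delta^o,\\ \mathbb P_\tau&\text{if }\sigma\cap\Delta^o\text{ is a triangle }\tau.\end{cases}$$
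These $d(d-4)^2$ planes are distinct. Let $X_0$ be their union.

**The regular locus.** Each $H_\sigma$ carries four lines in general position. In the first case they are the lines $W_m=0$ with $m\in\sigma$. In the second case they are the three coordinate lines and the line $h=0$. Let $H_\sigma^o\cong\mathcal P^2$ be their complement.

A point of $H_\sigma^o$ lies on no other plane, as one sees from its set of nonzero coordinates and from whether $h$ vanishes. On the other hand, each of the four lines lies on a second plane:

* For a triangle $\tau\subset\Delta^o$, the line $\mathbb P_\tau\cap\{h=0\}$ lies on the planes of both tetrahedra containing $\tau$.
* For an edge $e\subset\partial\Delta^o$, the line $\mathbb P_e$ lies on $\mathbb P_\tau$ for both triangles $\tau\subset\partial\Delta^o$ containing $e$.

So the regular locus of $X_0$ is $\coprod_\sigma H_\sigma^o$, which is diffeomorphic to $M^o$.

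**Convergence.** Fix a good $\sigma$. Use $\pi_\sigma=[1:u_1:u_2:u_3]$ as holomorphic coordinates on $\mathbb T$. By (4), any compact set of values $u\in(\mathbb C^*)^3$ lies in $\mu^{-1}(\sigma)$ once $t$ is large. By (2), the equation of $X_t$ there reads
$$1+u_1+u_2+u_3+O(1/t)=0 .$$
By Hurwitz's theorem, each $u\in(\mathbb C^*)^3$ with $1+u_1+u_2+u_3=0$ is a limit of points $u_t$ of $X_t$. By (2) again, $\Psi_t(u_t)$ converges. The limit has the coordinates of $[1:u_1:u_2:u_3]$ at the vertices of $\sigma\cap\Delta^o$, and zeros elsewhere. These limits fill $H_\sigma^o$.

The effective cycles of given dimension and degree in projective space form a compact space, and convergence of cycles implies Hausdorff convergence of their supports (see [C]). Any subsequential limit of $\Psi_t(X_t)$ is thus an effective cycle of dimension $2$ and degree $d(d-4)^2$ whose support contains the $d(d-4)^2$ planes $H_\sigma$. It must be their sum. Hence $\Psi_t(X_t)\to X_0$, with multiplicity one. ∎

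**Complement: the defining equations also converge.** Put $k=d-4$, and let $N(l)$ be the number of lattice points of $\Delta_l$, with $N(l)=0$ for $l<0$. Fix $j\ge1$. The forms of degree $j$ vanishing on $\Psi_t(X_t)$ make up a subspace of codimension $N(jk)-N(jk-d)$. Every limit of these subspaces vanishes on $X_0$. To prove that they converge to the space of all forms of degree $j$ vanishing on $X_0$, it suffices to check that this space has the same codimension.

Let $R_j$ be the space of forms of degree $j$ on $\bigcup_{\sigma\subset\Delta^o}\mathbb P_\sigma$. The monomials supported on cells are a basis of $R_j$. The rule $\prod W_m^{e_m}\mapsto\sum e_mm$ matches them bijectively with the $N(jk)$ lattice points of $j\Delta^o$.

An element of $R_j$ vanishes on $X_0$ exactly when it equals $hf$ for a unique $f\in R_{j-1}$ vanishing on every $\mathbb P_\tau$ with $\tau\subset\partial\Delta^o$. To see this, divide by $h$ on each $\mathbb P_\sigma$; the quotients agree on overlaps, because $h$ vanishes identically on no $\mathbb P_\tau$. The space of such $f$ has a basis indexed by the interior lattice points of $(j-1)\Delta^o$. There are $N((j-1)k-4)=N(jk-d)$ of these, as required. ∎
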